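# Condensation and Coarsening of Platoons in the Disordered Nagel–Schreckenberg Model with Arbitrary Maximum Velocity

Claude

*Autonomous unpublished manuscript*

**Abstract.** If each driver in the Nagel–Schreckenberg model has an individual, time-independent braking probability $p$, platoons form behind the slowest drivers. Exact results have been restricted to $v_{max}=1$; for higher velocities the evidence has been numerical. We give proofs for every $v_{max}$. Let $b<1$ be the upper edge of the distribution of $p$. The flux equals $c(v_{max}-b)$ on a whole interval of densities $c$ if and only if $\langle 1/(b-p)\rangle$ is finite. The resulting phase transition lies between two explicit densities, whose ratio tends to one for weak disorder. Suppose further that $P(b-p\le y)\sim\kappa y^{\nu+1}$ with $\nu>0$. Then, at low density, a macroscopic gap opens in front of the slowest vehicle on a ring, and on an infinite road the platoons grow as $t^{(\nu+1)/(\nu+2)}$. This exponent does not depend on $v_{max}$ and is unchanged by a slow-to-start rule.

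## 1 Introduction

Single-lane traffic is a simple example of a driven system in which a few constituents can govern the whole. Since nobody can overtake, a rare slow driver collects a platoon, and platoons merge as time goes on. The standard cellular automaton for such traffic is that of Nagel and Schreckenberg (NaSch) [2]. Its steady state is known for $v_{max}=1$ [3]. For $v_{max}\ge2$, where vehicles accelerate gradually and overreact when braking, the steady state is unknown, and approximate theories are still being refined [4].

Platoon formation is well understood in models without gradual acceleration. For ballistic vehicles, extreme-value arguments give the growth law $t^{(\nu+1)/(\nu+2)}$ [5,6]. The exclusion process with random particle rates has product steady states and a transition analogous to Bose–Einstein condensation [7–9]. Evans [9] also solved the version with parallel update, which is the disordered NaSch model with $v_{max}=1$. For the exclusion process, Seppäläinen and Krug [10] proved the hydrodynamic limit. Grigorescu, Kang and Seppäläinen [11] then proved that a tagged particle deviates from it on the ballistic scale, and gave distributional bounds. Recent rigorous work [12] also concerns nearest-neighbour exclusion.

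For the NaSch model with $v_{max}\ge2$, Ktitarev, Chowdhury and Wolf [13] observed condensation and the same growth law in simulations; see also [14]. Chowdhury, Santen and Schadschneider review these findings in Section 10.1 of [1], and they list the universality of the growth exponent among the open problems. To our knowledge, neither the transition nor the exponent has been established for any $v_{max}\ge2$. The methods of [7–11] need a known steady state or a dynamics that preserves the order of configurations. Neither is available here: a vehicle that is ahead of a copy of itself may be stopped earlier, and the copy may then pass it.

*Our aim* is to establish both phenomena for all $v_{max}$. We bound the NaSch dynamics from both sides by the Fukui–Ishibashi (FI) dynamics [15]. The latter is solvable. It is equivalent to a growth model of Seppäläinen [16], which Gravner, Tracy and Widom [17] analysed in a random environment. The new ingredient is an estimate showing that gradual acceleration changes the mean gap of a driver only by a term logarithmic in $b-p$, whereas the gap itself is of order $1/(b-p)$.

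Section 2 defines the model. Sections 3 and 4 contain the results on steady states and on coarsening. Section 5 explains the comparison with the FI model, and Section 6 lists what remains open. The Appendices complete the proofs.

## 2 The NaSch model with random braking probabilities

### 2.1 Update rules

Write $V=v_{max}$. Vehicle $n$ has position $x_n\in\mathbb Z$, velocity $v_n\in\{0,\dots,V\}$ and gap $g_n=x_{n+1}-x_n-1$. In the time step $t\to t+1$, called step $t$, all vehicles perform the following operations in parallel.

*Step 1: Acceleration.* $v_n\to\min(v_n+1,V)$.

*Step 2: Deceleration.* $v_n\to\min(v_n,g_n)$.

*Step 3: Randomization.* $v_n\to\max(v_n-\xi_n(t),0)$.

*Step 4: Movement.* $x_n\to x_n+v_n$.

Here $\xi_n(t)=\mathbf 1\{\omega_n(t)\le p_n\}$, and the $\omega_n(t)$ are independent and uniform on $[0,1]$. We write $\xi_n[s,t)=\sum_{r=s}^{t-1}\xi_n(r)$. A vehicle is *hindered* in a given step if the deceleration rule strictly lowers its velocity.

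The $p_n$ are independent and identically distributed, and $b\in(0,1)$ is the upper edge of their support. We put $\Delta_n=b-p_n$ and denote the disorder average by $\langle\cdot\rangle$. The symbols $P$ and $E$ include the disorder unless stated otherwise. Where indicated, we assume

$$P(\Delta_n\le y)\sim\kappa\,y^{\nu+1}\qquad(y\to0).\tag{1}$$

The exponent $\nu$ is called $n$ in [1,13].

On the infinite road, $x_0(0)=0$. The initial data $(g_n(0),v_n(0))$ form any stationary ergodic sequence that is independent of the $p_n$ and $\omega_n(t)$. The density is $c>0$, so the mean gap is $u=1/c-1$.

### 2.2 Some questions

(i) When is the speed of the traffic exactly the free speed $V-b$ of the slowest drivers?

(ii) Where do the empty cells go in that case?

(iii) How fast do platoons grow from a homogeneous state?

The answers involve the constant and the function

$$\theta=\frac{1-b}{2V^2},\qquad \psi(y)=\frac1\theta\ln\frac{20}{\theta y^2}.\tag{2}$$

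For $b\le\beta<1$ we define

$$U_-(\beta)=V-1+\beta(1-\beta)\Big\langle\frac1{\beta-p}\Big\rangle,\qquad U_+(\beta)=U_-(\beta)+2+\langle\psi(\beta-p)\rangle.\tag{3}$$

Both functions are finite and strictly decreasing for $\beta>b$. As $\beta\downarrow b$ they increase to $u_\pm=U_\pm(b)$. Finally, let

$$c_1=\frac1{1+u_+},\qquad c_2=\frac1{1+u_-}.\tag{4}$$

If $\langle1/\Delta\rangle<\infty$, then $0<c_1<c_2<1$. Otherwise both densities vanish. Under (1), the first case occurs exactly when $\nu>0$.

## 3 Bose–Einstein-like condensation

### 3.1 Fundamental diagram

Let $\underline v$ and $\overline v$ be the lower and upper limits of $x_0(t)/t$ as $t\to\infty$.

**Theorem 1.** *For every $V\ge1$ and every $\beta\in(b,1)$, almost surely $\overline v\le V-b$ and*

$$u<U_-(\beta)\ \Rightarrow\ \overline v\le V-\beta,\qquad u>U_+(\beta)\ \Rightarrow\ \underline v\ge V-\beta.\tag{5}$$

*Consequently:*

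*(a) If $\langle1/\Delta\rangle<\infty$, the speed exists for $c\le c_1$ and the flux is exactly*

$$J(c)=c\,(V-b),\tag{6}$$

*whereas $\overline v<V-b$ for $c>c_2$.*

*(b) If $\langle1/\Delta\rangle=\infty$, then $\overline v<V-b$ at every positive density.*

The proof is in Appendix C. In case (a) no analytic function can describe the flux on all of $(0,1)$, so there is a true phase transition in $[c_1,c_2]$. The criterion for its existence does not involve $V$.

### 3.2 Limiting cases

The two bounds in (5) agree to leading order whenever the term $\langle1/(\beta-p)\rangle$ dominates. The following statements hold for both $\underline v$ and $\overline v$.

• **Weak disorder.** Let $p_n=b-\epsilon X_n$, where $X_n\ge0$ has a fixed bounded distribution with lower edge $0$ and $\langle1/X\rangle<\infty$. Then $u_+-u_-=O(\ln(1/\epsilon))$, so

$$c_{1,2}=\frac{\epsilon}{b(1-b)\langle1/X\rangle}\,\big[1+O(\epsilon\ln(1/\epsilon))\big].\tag{7}$$

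For $c=\epsilon\tilde c$ above this threshold, the speed is $V-b-\epsilon s+o(\epsilon)$, where $s>0$ solves $b(1-b)\langle1/(s+X)\rangle=1/\tilde c$.

• **Marginal disorder.** Take the probability density proportional to $(\frac12-p)^\nu$ on $[0,\frac12]$, as in [1,13]. For $\nu>0$ one finds $1/c_2=V+(\nu+1)/(2\nu)$. Since $u_+-u_-$ stays bounded as $\nu\downarrow0$, we get $c_{1,2}=2\nu+O(\nu^2)$.

• **No condensation.** If (1) holds with $-1<\nu<0$, then $U_+-U_-$ is bounded and $\langle1/(y+\Delta)\rangle\sim\kappa\,\Gamma(\nu+2)\Gamma(-\nu)\,y^\nu$. As $c\to0$, the speed therefore falls short of $V-b$ by

$$\big[\,b(1-b)\,\kappa\,\Gamma(\nu+2)\Gamma(-\nu)\,c\,\big]^{1/|\nu|}\,(1+o(1)).\tag{8}$$

None of these leading terms depends on $V$.

### 3.3 The condensate on a ring

Consider $N$ vehicles on a ring of $L$ cells. For each realization of the disorder choose any steady state. Let $g_*$ be the gap in front of the vehicle with the largest $p_n$.

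**Theorem 2.** *Assume (1) with $\nu>0$, and let $N,L\to\infty$ with $N/L\to c\in(0,c_1)$. For every $\epsilon>0$,*

$$P\Big(1-\frac c{c_1}-\epsilon\le\frac{g_*}L\le1-\frac c{c_2}+\epsilon\Big)\to1.\tag{9}$$

*The steady-state flux converges in probability to $c(V-b)$.*

Thus a single gap holds a finite fraction of the road, and the other vehicles form one platoon. For weak disorder, (7) and (9) determine this fraction asymptotically. The proof is in Appendix E.

## 4 Coarsening of platoons

On the infinite road there is no slowest vehicle, and the platoons grow forever. Following [11], we look at the displacement of a tagged vehicle. Define

$$T=t^{(\nu+1)/(\nu+2)},\qquad Y(t)=\frac{x_0(t)-(V-b)t}{T},\qquad F_a(z)=\exp\Big[-\frac{\kappa z^{\nu+2}}{(\nu+2)a}\Big].\tag{10}$$

**Theorem 3.** *Assume (1) with $\nu>0$, and let $c<c_1$.*

*(a) For every $z>0$,*

$$F_{u-u_+}(z)\le\liminf_{t\to\infty}P(Y>z)\le\limsup_{t\to\infty}P(Y>z)\le F_{u-u_-}(z).\tag{11}$$

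*(b) For every $\epsilon>0$, the product $T\,P(g_0(t)\ge\epsilon T)$ stays between two positive constants as $t\to\infty$. Moreover,*

$$\lim_{\epsilon\to0}\ \liminf_{t\to\infty}\ c\,E\big[g_0(t);\ \epsilon T\le g_0(t)\le T/\epsilon\big]\ \ge\ 1-\frac c{c_1}.\tag{12}$$

The proof is in Appendix F. Call a gap of at least $\epsilon T$ cells a *void*, and call the vehicles between two successive voids a *platoon*. The mean number of vehicles per platoon is $1/P(g_0(t)\ge\epsilon T)$. By part (b), it grows as $t^{(\nu+1)/(\nu+2)}$ for every $V$. By (12), voids of this same order of length cover at least a fraction $1-c/c_1$ of the road.

The ratio $(u-u_+)/(u-u_-)$ tends to one as $c\to0$, and also for weak disorder at fixed $c/c_1<1$. In these limits (11) becomes an exact Weibull law, including its constant. It is the law of the ballistic model [5,6], which Krug and Ferrari [8] proposed as the description of coarsening.

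## 5 Relation with the Fukui–Ishibashi model

### 5.1 Inequalities for the lag

Define the *lag*

$$h_n(t)=Vt+(V+1)n-x_n(t),\qquad\text{so that}\qquad g_n=V+h_n-h_{n+1}.$$

A vehicle moves at most $V-\xi_n(t)$ cells and never reaches the old position of its leader. Hence

$$h_n(t+1)\ge\max\{h_n(t)+\xi_n(t),\ h_{n+1}(t)\}.\tag{13}$$

The FI model is the case of equality,

$$H_n(t+1)=\max\{H_n(t)+\xi_n(t),\ H_{n+1}(t)\}.\tag{14}$$

By induction, $h\ge H+C$ at time $0$ implies the same inequality at all times. This remains true if $H$ is driven by smaller noise variables.

For the opposite direction we need two facts. First, a vehicle hindered in step $s$ moves at least $g_n(s)-1$ cells, so

$$h_n(s+1)\le h_{n+1}(s)+1.\tag{15}$$

Second, in an unhindered step the lag grows by $\xi_n+(V-1-v_n)_+$. The new velocity $\min(v_n+1,V)-\xi_n$ is a nondecreasing function of the old one, so the worst case is a start from rest. Such a vehicle spends $\tau_j$ steps at velocity $V-1-j$, for $j=V-1,\dots,1$, and afterwards never drops below $V-1$. The $\tau_j\ge1$ are independent and geometric with success probability $1-p_n$. If vehicle $n$ is unhindered in steps $s,\dots,t-1$, we therefore have

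$$h_n(t)\le h_n(s)+\xi_n[s,t)+K_n(s),\qquad K_n(s)=\sum_{j=1}^{V-1}j\,\tau_j.\tag{16}$$

Here $K_n(s)$ is computed from the random numbers of vehicle $n$ from time $s$ on.

For $0\le\lambda<1-b$ one has $Ee^{\lambda\tau_j}\le[1-\lambda/(1-b)]^{-1}$. The coefficients $j$ add up to at most $V^2/2$. Hence, for any fixed disorder,

$$E\,e^{2\theta K_n(s)}\le\big[1-\theta V^2/(1-b)\big]^{-1}=2.\tag{17}$$

A *path* $\pi$ from vehicle $m\ge n$ to $(n,t)$ is a sequence of times $0\le s_k\le t_k$, $k=m,\dots,n$, with $s_{k-1}=t_k+1$ and $t_n=t$. It starts from $(m,s_m)$. Put

$$\xi(\pi)=\sum_k\xi_k[s_k,t_k),\qquad K(\pi)=\sum_k\big(1+K_k(s_k)\big).$$

Go back to the last step in which vehicle $0$ was hindered, pass to its leader, and repeat. Then (15) and (16) give

$$h_0(t)\le\max_{0\le m\le t}\Lambda_m,\qquad\Lambda_m=h_m(0)+\max_{\pi:(m,0)\to(0,t)}\big[\xi(\pi)+K(\pi)\big].\tag{18}$$

On the other hand, every solution of (14) satisfies

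$$\xi(\pi)\le H_n(t)-H_m(s_m).\tag{19}$$

### 5.2 Stationary platoons

Fix the disorder, a block of consecutive vehicles, and a number $\beta<1$ that exceeds every $p_k$ in the block. The block may be the half-line $k\ge0$. If it is finite, let the lag of the vehicle just ahead of it, the *source*, be an independent random walk with Bernoulli($\beta$) steps. Then (14) has a solution, the *stationary platoon*, with the following properties (Appendix A).

* The time increments of each $H_k$ are independent Bernoulli($\beta$) variables.
* At any one time the gaps $\gamma_k=V+H_k-H_{k+1}$ are independent, with laws that do not depend on time and with means

$$E\gamma_k=V-1+\frac{\beta(1-\beta)}{\beta-p_k}.\tag{20}$$

The disorder average of (20) is $U_-(\beta)$.

### 5.3 The cost of gradual acceleration

The difficulty in (18) is that $K$ is unbounded and a path may select the times at which it is large. We deal with this by raising each $p_k$ by $(\beta-p_k)^2/2$. This increases the mean gap (20) only by a bounded amount. The additional braking then pays for $K$, up to the logarithmic cost $\psi$.

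Let $\mathcal E_k$ be independent exponential variables of mean one, independent of the model. Put $S_m=\sum_{k=0}^{m-1}g_k(0)$ and

$$\Phi_k(\beta)=V+\mathcal E_k\Big[1+\frac{\beta(1-\beta)}{\beta-p_k}\Big]+\psi(\beta-p_k).\tag{21}$$

These variables decrease with $\beta$. For fixed $\beta\ge b$ they are i.i.d. with mean $U_+(\beta)$.

**Lemma.** *Fix the disorder, $t$, $m_0\le\infty$, and $\beta<1$ with $\beta>p_k$ for $0\le k\le m_0$. There are a binomial $(t,\beta)$ variable $B$ and a variable $Z$ with $P(Z>z)\le e^{-\theta z}$ such that, for all $m\le\min(m_0,t)$,*

$$\Lambda_m\le B+Z+\sum_{k=0}^m\Phi_k(\beta)-S_m.\tag{22}$$

The proof is in Appendix B.

### 5.4 Slow-to-start rules

The Appendices use the NaSch rules only through (13) and (15)–(17). Consider the velocity-dependent randomization of [19], with $V\ge2$. Here a standing vehicle brakes with some probability $p_s<1$ instead of $p_n$.

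Inequality (13) still holds, because a standing vehicle moves at most one cell. Inequality (15) is unchanged. The unhindered velocity update is still nondecreasing, and (16) holds with $K=V\tau_0+\sum_{j=1}^{V-2}j\tau_j$, where $\tau_0$ is the waiting time at rest. The coefficients again add up to at most $V^2/2$. Hence *Theorems 1–3 hold for this model as well*, with $\theta=(1-\max(b,p_s))/(2V^2)$.

## 6 Summary and conclusion

We have proved that quenched randomness in the braking probability produces a phase transition in the NaSch model for every $v_{max}$, precisely when $\langle1/(b-p)\rangle$ is finite. At low density the flux is given exactly by (6). Under (1), the ring contains a condensate and the platoons grow with the exponent $(\nu+1)/(\nu+2)$. This settles, at low density, the question raised in [1] of whether the exponent is universal with respect to the maximum velocity and the slow-to-start rule.

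Some questions remain open. For disorder of fixed strength we have not shown that the window $[c_1,c_2]$ contains a single transition, nor that the limiting speed exists for $c>c_1$. The constant $\theta$ is far from optimal. For $V=2$ and the distribution of Section 3.2 with $\nu=1$, we obtain $c_2=1/3$ but $c_1<10^{-2}$, so the density $0.1$ illustrated in [1] is not covered. An exact version of (11) at fixed density would require proving that a long platoon has a well-defined limiting density.

## Appendix A: Stationary platoons of the FI model

This is the discrete-time Burke property [18]; for $V=1$ it corresponds to the steady state in [9]. We include the short calculation.

Put $A_k(t)=H_k(t)-H_k(t-1)$ and $e_k(t)=H_k(t)-H_{k+1}(t-1)$. At $t=0$ these variables are part of the initial data. Then $\gamma_k=V+e_k-A_{k+1}$, and (14) is equivalent to

$$e_k(t+1)=\max(e_k+\xi_k-A_{k+1},0),\qquad A_k(t+1)=\max(\xi_k,\ A_{k+1}-e_k),$$

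with the right-hand sides taken at time $t$.

Suppose that $e_k$, $A_{k+1}$ and $\xi_k$ are independent, that $A_{k+1}$ is Bernoulli($\beta$), and that

$$P(e_k=j)=w_j=(1-r)r^j,\qquad r=\frac{p(1-\beta)}{\beta(1-p)},\quad p=p_k.$$

The new pair $(e_k,A_k)$ then has the distribution

$$\begin{aligned}P(j,0)&=(1-p)[(1-\beta)w_j+\beta w_{j+1}]=(1-\beta)w_j&&(j\ge0),\\ P(j,1)&=p[(1-\beta)w_{j-1}+\beta w_j]=\beta w_j&&(j\ge1),\\ P(0,1)&=\beta w_0.\end{aligned}$$

Different $k$ use disjoint triples of variables. The product law of all $e_k$ and $A_k$ is therefore invariant, and (20) follows from $Ee_k=r/(1-r)$.

The variables $(e_j,A_{j+1})_{j\ge k}$ evolve without reference to $A_k$. By induction on $t$, the values $A_k(1),\dots,A_k(t)$ are independent of each other and of these variables at time $t$. This proves the statement about the time increments.

## Appendix B: Proof of the Lemma

The disorder is fixed throughout. Put $y_k=\beta-p_k$ and $p'_k=p_k+y_k^2/2<\beta$. Let $\xi'_k(t)=\mathbf 1\{\omega_k(t)\le p'_k\}$ and $\zeta=\xi'-\xi\ge0$. Then

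$$\xi(\pi)+K(\pi)=\xi'(\pi)+[K(\pi)-\zeta(\pi)].\tag{B.1}$$

*The second term.* Since $\theta\le1/2$, we have $1-e^{-2\theta}\ge\theta$, and so $Ee^{-2\theta\zeta_k(t)}\le1-\theta y_k^2/2$. The Cauchy–Schwarz inequality and (17) give, for all $s,\ell\ge0$,

$$E\exp\{\theta(1+K_k(s)-\zeta_k[s,s+\ell))\}\le\sqrt{2e}\,\big(1-\theta y_k^2/4\big)^\ell.$$

The sum of the right-hand side over $\ell$ is at most $10/(\theta y_k^2)=\frac12e^{\theta\psi(y_k)}$.

Let $R_m$ be the maximum of $K(\pi)-\zeta(\pi)$ over all paths from vehicle $m$ to $(0,t)$, with any starting time. Such a path is determined by its durations $t_k-s_k$, and different vehicles use independent random numbers. Bounding the maximum by a sum, we obtain

$$Ee^{\theta R_m}\le2^{-(m+1)}\prod_{k=0}^me^{\theta\psi(y_k)}.$$

Hence $Z=\max_m[R_m-\sum_{k=0}^m\psi(y_k)]$ satisfies $Ee^{\theta Z}\le1$, which gives the stated tail. By construction, every such path obeys

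$$K(\pi)-\zeta(\pi)\le Z+\sum_{k=0}^m\psi(y_k).\tag{B.2}$$

*The first term.* Let $H'$ be the stationary platoon with parameter $\beta$ for the noise $\xi'$ on the vehicles $0,\dots,m_0$. Realize its initial geometric variables as $e'_k=\lfloor\mathcal E_k/\ln(1/r'_k)\rfloor$. We have

$$\frac1{\ln(1/r'_k)}\le\frac1{1-r'_k}=\frac{\beta(1-\beta)}{y_k(1-y_k/2)}+\beta\le\frac{\beta(1-\beta)}{y_k}+1.$$

Its initial gaps therefore satisfy

$$\gamma'_k+\psi(y_k)\le\Phi_k(\beta).\tag{B.3}$$

Put $B=H'_0(t)-H'_0(0)$. By (19), a path from $(m,0)$ to $(0,t)$ has $\xi'(\pi)\le B+\sum_{k<m}(\gamma'_k-V)$. Since $h_m(0)=Vm-S_m$, (B.1)–(B.3) give (22). ∎

## Appendix C: Proof of Theorem 1

Recall that $x_0(t)=Vt-h_0(t)$. By (13), $h_0(t)\ge h_m(0)+\xi_m[0,t-m)$ for every $m$. Thus $\overline v\le V-\sup_mp_m=V-b$.

Let $u<U_-(\beta)$. Take the stationary platoon on $k\ge0$ with $H_0(0)=0$. By the ergodic theorem,

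$$h_m(0)-H_m(0)=\sum_{k<m}\gamma_k-S_m\to+\infty.$$

Hence $h\ge H-C$ initially, with a finite random $C$, and therefore at all times. Since $H_0(t)/t\to\beta$, we get $\overline v\le V-\beta$.

Let $u>U_+(\beta)$. Then $\sup_m[\sum_{k\le m}\Phi_k(\beta)-S_m]$ is almost surely finite. Apply the Lemma with $m_0=\infty$ for each $t$, using the same $\mathcal E_k$. For every $\epsilon>0$, the probabilities of $B>(\beta+\epsilon)t$ and of $Z>\epsilon t$ are summable in $t$. By (18) and the Borel–Cantelli lemma, $\underline v\ge V-\beta$.

This proves (5). If $u\ge u_+$, then $u>U_+(\beta)$ for all $\beta>b$. If $u<u_-$, then $u<U_-(\beta)$ for some $\beta>b$. Statements (a) and (b) follow. ∎

## Appendix D: Three facts about the disorder

Assume (1) with $\nu>0$. Let $T\to\infty$, and put $y_T=T^{-1/(\nu+1)}$. From now on, $o(T)$ denotes a quantity whose ratio to $T$ tends to zero in probability, and $M$ is a large constant.

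**(D1) Slow vehicles.** By (1), the points $(k/T,\Delta_k/y_T)$, $k\ge0$, converge to a Poisson process on the quadrant with intensity $\kappa(\nu+1)\tau^\nu\,d\sigma\,d\tau$. Hence the variables

$$W_a(T)=\min_{k\ge0}\Big(\frac{\Delta_k}{y_T}+\frac{ak}T\Big),\qquad a>0,$$

converge jointly in distribution to limits $W_a$. The triangle $\tau+a\sigma\le z$ has mass $\kappa z^{\nu+2}/((\nu+2)a)$, so $P(W_a>z)=F_a(z)$.

**(D2) Upper estimate of a platoon.** Let $I\subset[0,MT]$ and $\beta<1$ depend on the disorder. Suppose that $\beta\ge b-My_T$, and that $\beta-p_k\ge y_T/M$ for $k\in I$. Then, uniformly in $m\le MT$,

$$\sum_{k\in I,\ k\le m}\Phi_k(\beta)\le u_+m+o(T).$$

By the law of large numbers for $\Phi_k(b)$, it suffices to show that $\sum_{k\in I}(\Phi_k(\beta)-\Phi_k(b))_+=o(T)$.

If $\Delta_k>2My_T$, the summand is at most $\Phi_k(b-My_T)-\Phi_k(b)$. On that event this difference is bounded by a constant times $(1+\mathcal E_k)/\Delta_k$, which is integrable. Its expectation therefore tends to zero by dominated convergence, and these terms contribute $o(T)$.

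The expected number of remaining vehicles is bounded. Each contributes at most a constant times $(1+\mathcal E_k)/y_T$. This is $o(T)$ because $\nu>0$.

**(D3) Truncated platoons.** For small $\eta>0$, let $\tilde p_k=\min(p_k,b-\eta)$, with corresponding noise $\tilde\xi\le\xi$. Put

$$\tilde u=V-1+b(1-b)\langle1/\max(\Delta,\eta)\rangle,$$

which increases to $u_-$ as $\eta\downarrow0$. Let $\beta$ depend on the disorder and tend to $b$ in probability. At any one time, the gaps of the stationary platoon for $\tilde\xi$ and $\beta$ satisfy

$$\sum_{k<m}\gamma_k=\tilde um+o(T),$$

uniformly over the indices $m\le MT$ in the platoon.

Indeed, given the disorder, the gaps are independent with bounded variances, so Kolmogorov's inequality applies. Their means (20) differ uniformly by $o(1)$ from bounded i.i.d. variables with average $\tilde u$.

## Appendix E: Proof of Theorem 2

Take $T=N$. Label the slowest vehicle $N$ and its followers $N-1,\dots,1$, and put $\beta=p_N$. By (D1), the hypotheses of (D2) hold for the set of followers, with probability as close to one as we wish when $M$ is large. We apply (D2) and (D3) only to sums over all followers, which do not depend on the labelling. Note that

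$$g_*=L-N-\sum_{k=1}^{N-1}g_k.$$

*Lower bound on $g_*$.* Fix $N$ and the disorder, and run the steady state from time $0$. Follow the last hindrances backwards from $(1,t)$, as for (18), until either time $0$ or vehicle $N$ is reached. This gives a path $\pi$ on the vehicles $1,\dots,N-1$, to which (B.1) and (B.2) apply.

If time $0$ is reached first, then $h_1(t)\le t\max_{k<N}p'_k+o(t)$. Indeed, $\pi$ visits a fixed number of vehicles, and the noise of each obeys the law of large numbers. But (13) gives $h_1(t)\ge\beta t-o(t)$, and $\max_{k<N}p'_k<\beta$. The probability of this case therefore vanishes as $t\to\infty$.

Otherwise $h_1(t)\le h_N(s)+\xi(\pi)+K(\pi)$, where $\pi$ starts from $(N-1,s+1)$. Let $H'$ be the stationary platoon for $\xi'$ with source $H'_N(s)=\xi_N[0,s)$. By (14) and (19), $\xi'(\pi)\le H'_1(t)-H'_N(s)$. By (13), $h_N(s)-H'_N(s)\le h_N(t)-H'_N(t)$. Together with (B.2), these give

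$$\sum_{k=1}^{N-1}g_k(t)\le Z+\sum_{k=1}^{N-1}\big[\gamma'_k(t)+\psi(y_k)\big].$$

The laws of the two sums do not depend on $t$. Let $t\to\infty$ and then $N\to\infty$. By (B.3) and (D2), the left-hand side is at most $u_+N+o(N)$. This is the lower bound in (9).

*The flux.* All vehicles have the same steady-state mean velocity $\bar v_N$, and $\bar v_N\le V-\beta$. If $g_*\ge Vr$, the slowest vehicle is unhindered for the next $r$ steps. Given the disorder, (16) then yields

$$r\,\bar v_N\ge P(g_*\ge Vr)\,\big[(V-\beta)r-EK_N(0)\big].$$

By (17), $EK_N(0)$ is bounded. Letting $N\to\infty$ and then $r\to\infty$ gives $\bar v_N\to V-b$ in probability.

*Upper bound on $g_*$.* All statements in this part hold with probability tending to one. Fix $\eta$, and let $t=AN$ with a large integer $A$. For some $\delta>0$ we have $g_*\ge\delta N$. By stationarity this holds simultaneously at the boundedly many multiples of $\lfloor\delta N/V\rfloor$ in $[0,t]$. So vehicle $N$ is unhindered up to time $t$.

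Let $H$ be the stationary platoon for $\tilde\xi$ with source $H_N(s)=\xi_N[0,s)$. Iterating (14) shows that $H_1(t)$ is the largest of two kinds of terms, in which $\pi$ ends at $(1,t)$:

* $H_k(0)+\tilde\xi(\pi)$, with $k<N$ and $\pi$ starting from $(k,0)$;
* $H_N(s)+\tilde\xi(\pi)$, with $\pi$ starting from $(N-1,s+1)$.

To bound the first kind, apply (19) to an auxiliary stationary platoon for $\tilde\xi$ with parameter $b-\eta/2$. In both platoons the sum of $|\gamma_k-V|$ is at most a constant times $N$. All terms of the first kind are therefore at most $(b-\eta/2)t+CN$, with $C$ independent of $A$.

On the other hand, $H_1(t)\ge H_N(t-N+1)\ge bt-N-o(N)$. For large $A$ the maximum is thus attained by a term of the second kind, and (13) gives $h_1(t)\ge h_N(0)+H_1(t)$. By (16), $h_N(t)\le h_N(0)+H_N(t)+K_N(0)$. Subtracting and using (D3), we get

$$\sum_{k=1}^{N-1}g_k(t)\ge\sum_{k=1}^{N-1}\gamma_k(t)-K_N(0)=\tilde uN+o(N).$$

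Letting $\eta\to0$ completes the proof. ∎

## Appendix F: Proof of Theorem 3

With $T$ as in (10), we have $y_T=T/t$, $\sqrt t=o(T)$ and $TY=bt-h_0(t)$. Put $a_1=u-u_+>0$ and $a_2=u-u_-$. We show that, in probability,

$$W_{a_1}(T)-o(1)\le Y\le W_{a_2}(T)+o(1).\tag{F.1}$$

By (D1), this proves part (a). Below we discard events whose probability is arbitrarily small when $M$ is large.

*Upper bound in (F.1).* Let $m$ attain the minimum in $W_{a_2}(T)$. We may assume that $m\le MT$ and $\Delta_m\le My_T$. On the vehicles $0,\dots,m-1$ take the stationary platoon for $\tilde\xi$, with $\beta=p_m$ and source $H_m(s)=\xi_m[0,s)$. By (D3) and the ergodic theorem, uniformly in $0\le k\le m$,

$$h_k(0)-H_k(0)=(V-u)m+(u-\tilde u)(m-k)+o(T)\ge(V-u)m-o(T).$$

By (13), this lower bound persists at all times. Also, by (D3),

$$H_0(t)=p_mt+(\tilde u-V)m+o(T).$$

Therefore

$$TY\le t\Delta_m+(u-\tilde u)m+o(T)\le T\,W_{a_2}(T)+(u_--\tilde u)MT+o(T).$$

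Now let $\eta\to0$.

*Lower bound in (F.1).* We bound each $\Lambda_m$ in (18).

For $m>MT$, use the Lemma with $\beta=b$ and $m_0=\infty$. This is allowed because (1) excludes an atom at $b$. Almost surely, $\sum_{k\le m}\Phi_k(b)-S_m=-a_1m+o(m)$. Hence $\Lambda_m\le bt-a_1MT/2+o(T)$, uniformly in these $m$. We may assume that $a_1M/2\ge W_{a_1}(T)$.

For $m\le MT$, fix $\epsilon>0$ and consider the finitely many blocks $j\epsilon T\le m<(j+1)\epsilon T$. Put

$$D_j=\min\{\Delta_k:0\le k<(j+1)\epsilon T\},\qquad\beta_j=b-D_j+\epsilon y_T.$$

We have $D_j\le D_0$, and $D_0/y_T$ is bounded in probability. So (D2) applies to $\beta_j$, with a larger constant in place of $M$. The Lemma gives, uniformly in block $j$,

$$\Lambda_m\le\beta_jt-a_1m+o(T)\le bt-tD_j+\epsilon T-a_1j\epsilon T+o(T).$$

By the definition of $W$, $tD_j+a_1(j+1)\epsilon T\ge T\,W_{a_1}(T)$. Hence

$$\Lambda_m\le bt-T\,W_{a_1}(T)+(1+a_1)\epsilon T+o(T).$$

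Since $\epsilon$ is arbitrary, (F.1) follows.

*Part (b).* Translation invariance gives $Ev_1(t)=Ev_0(t)$, and so $Eg_0(t)=u$ for all $t$. By Markov's inequality, $T\,P(g_0(t)\ge\epsilon T)\le u/\epsilon$.

For the lower bounds, condition on $\Delta_0=\tau y_T$ with $\tau\le M$. Uniformly in $\tau$,

$$-o(T)\le x_0(t)-(V-b)t\le\tau T+o(T).\tag{F.2}$$

The right inequality follows from (13). For the left one, use the Lemma with $\beta=b+t^{-1/2}$. Then $B-bt$ and $\Phi_0(\beta)$ are of order at most $\sqrt t$, whatever the value of $p_0$. The remaining terms are bounded by $Z+\sup_m[\sum_{k=1}^m\Phi_k(b)-S_m]$, and this supremum is finite and independent of $p_0$.

The motion of vehicle $1$ does not depend on $p_0$. It obeys (F.1), with variables $W$ built from the vehicles $k\ge1$. Subtracting (F.2) gives

$$W_{a_1}(T)-\tau-o(1)\le g_0(t)/T\le W_{a_2}(T)+o(1).$$

By (1), $T$ times the law of $\tau=\Delta_0/y_T$ converges on bounded intervals to $\kappa(\nu+1)\tau^\nu d\tau$. Apply the portmanteau theorem for nonnegative lower semicontinuous functions, and then let $M\to\infty$. This yields

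$$\liminf_{t\to\infty}\,T\,P(g_0(t)\ge\epsilon T)\ge\kappa(\nu+1)\int_0^\infty\tau^\nu P(W_{a_1}>\tau+\epsilon)\,d\tau>0$$

and

$$\liminf_{t\to\infty}E\big[g_0(t);\ \epsilon T\le g_0(t)\le T/\epsilon\big]\ge\kappa(\nu+1)\int_0^\infty\tau^\nu E\big[W_{a_1}-\tau;\ W_{a_1}-\tau>\epsilon,\ W_{a_2}<1/\epsilon\big]\,d\tau.$$

As $\epsilon\to0$, the last expression increases to $\kappa\,EW_{a_1}^{\nu+2}/(\nu+2)$. This equals $a_1$, because $\kappa W_{a_1}^{\nu+2}/((\nu+2)a_1)$ is exponential with mean one. Finally, $c\,a_1=1-c/c_1$, which gives (12). ∎
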